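# The Nahm pole solutions of the Kapustin–Witten equations over the round three-sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** He found two rotationally invariant $SU(2)$ solutions of the Kapustin–Witten equations on $(0,\infty)\times S^3$ with a Nahm pole, and left open whether they are unique. We prove that they are, with no assumption of symmetry, smallness or instanton number. We construct analogous explicit solutions for every twisting parameter $\lambda\ne0,\infty$ and prove the same classification for them. For every compact simple group we prove a sharp bound on the instanton number and determine the case of equality. We also classify the $SU(2)$ solutions on $\mathbb R^4$ that decay at infinity and have a Nahm pole along a round sphere. The main tool is a new monotonicity formula.

## 1. Introduction

Let $G$ be a compact, simple, simply connected Lie group. The Kapustin–Witten equations [KW], for a connection $A$ and an adjoint-valued 1-form $\Phi$ on an oriented Riemannian four-manifold, are
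$$
(F_A-\Phi\wedge\Phi+\lambda\, d_A\Phi)^+=0,\qquad (F_A-\Phi\wedge\Phi-\lambda^{-1}d_A\Phi)^-=0,\qquad d_A^*\Phi=0. \tag{1}
$$
The case $\lambda=-1$ is the one in Witten's approach to the Jones polynomial [W]. Changing the sign of $\Phi$ changes the sign of $\lambda$, so we take $\lambda=-t$ with $t>0$.

### 1.1 Previous results

The following are the best results I know of. All concern $\lambda=-1$.

* He [He, Theorems 1.1, 1.2 and 1.4] constructed rotationally invariant $SU(2)$ solutions on $\mathbb R^4$ that are singular along a sphere and have instanton numbers $0,\pm1$. They give two Nahm pole solutions on $(0,\infty)\times S^3$, with instanton numbers $\pm\frac12$. He observed that if these were unique, this would suggest a factor $q^{1/2}+q^{-1/2}$ in Witten's count.
* Leung and Takahashi [LT] proved a uniform bound on $\|F_A\|_{L^2}$ for $SU(2)$ Nahm pole solutions on $(0,\infty)\times S^3$ that converge to a flat connection. Hence only finitely many instanton numbers occur.
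* Taubes [T, Theorem B] proved a sequential compactness theorem for $SU(2)$ Nahm pole solutions over three-manifolds of positive Ricci curvature.
* Mazzeo and Witten [MW] proved uniqueness on the flat half-space. He and Mazzeo [HM1] classified the solutions over $S^1\times\Sigma$.

These results do not determine the moduli space over $S^3$, or even show that it is finite.

### 1.2 Definitions

Define $\gamma\in(-\pi/6,\pi/6)$ by
$$
c:=\cos3\gamma=\frac{2t}{1+t^2},\qquad s:=\sin3\gamma=\frac{t^2-1}{t^2+1}.
$$
Then $c>0$, $tc=1+s$ and $t(1-s)=c$. The case $\lambda=-1$ is $\gamma=0$.

Give $(0,\infty)_y\times S^3$ the product metric, with $S^3$ of radius one, and the orientation $dy\wedge\mathrm{vol}_{S^3}$. The symbols $*$, $(\cdot,\cdot)$ and $\|\cdot\|$ denote the Hodge star, $L^2$ product and $L^2$ norm on $S^3$. A prime denotes $\partial_y$.

A *triple* in $\mathfrak g$ is a nonzero solution of $[e_1,e_2]=e_3$ and its cyclic permutations. Normalise the invariant inner product so that a triple spanning a long-root $\mathfrak{su}(2)$ is orthonormal. For $SU(n)$ this is $-2\operatorname{tr}$. For a principal triple, $n_G:=|e_1|^2$ is the Dynkin index of the principal $\mathfrak{su}(2)$. Thus $n_{SU(n)}=n(n^2-1)/6$, and $n_{SU(2)}=1$.

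A *residue* is a $\mathfrak g$-valued 1-form $e$ on $S^3$ whose components in every oriented orthonormal frame form a principal triple. It satisfies $*(e\wedge e)=e$ and $\|e\|^2=6\pi^2n_G$.

Principal triples form one conjugacy class, with stabiliser the centre of $G$ [Ko]. As $S^3$ is simply connected, every residue is gauge equivalent to $\sum_a\mathfrak t_a\theta^a$. Here $\mathfrak t_a$ is a constant principal triple, and $\theta^a$ is an oriented orthonormal coframe with $d\theta^a=-2*\theta^a$. There is a unique connection $\Gamma$ which, coupled to the Levi-Civita connection, makes $e$ parallel. In the gauge just described $\Gamma=d+e$, so $*F_\Gamma=-e$.

**Definition.** A smooth solution of (1) has a *Nahm pole* if, in some gauge and for some residue $e$ and some $\varepsilon>0$,
$$
A=\sin\gamma\,\frac ey+O(y^{-1+\varepsilon}),\qquad \Phi=\cos\gamma\,\frac ey+O(y^{-1+\varepsilon})\qquad(y\to0), \tag{2}
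$$
where the error bounds hold in every $C^n(S^3)$ norm.

For $\gamma=0$ this is the condition of [MW], whose regularity theorem supplies the derivative bounds; see also [He2, §2]. For $\gamma\neq0$ it is the tilted Nahm pole of [GW] and [HM2]. Each $\lambda$ admits three tilt angles. We treat the branch that contains the standard Nahm pole.

Let $\mathrm{CS}$ be the Chern–Simons functional on $S^3$, normalised by $\delta\,\mathrm{CS}=(*F_A,\delta A)$ and $\mathrm{CS}(\Gamma)=0$. In a gauge satisfying (2) and $A_y=0$, define the *instanton number*
$$
k=-\frac1{8\pi^2}\lim_{y\to\infty}\mathrm{CS}(A(y)).
$$
Two such gauges differ by a $y$-independent transformation, which carries $e$ and $\Gamma$ along. So $k$ is gauge invariant. For $\gamma=0$ and $G=SU(n)$, Lemma 6 and Stokes' theorem give $k=\frac1{8\pi^2}\int\operatorname{tr}F_A\wedge F_A$.

### 1.3 Results

Put
$$
R(\xi)=c(1-\xi^2)-2s\xi,\qquad D(\xi)=c(3\xi-\xi^3)+s(1-3\xi^2).
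$$
With $\tanh y_0=2\sin\gamma$, define
$$
\xi(y)=\frac{\tanh(y+y_0)-s}{c},\qquad p_\gamma=\frac{3R(\xi)}{D(\xi)},\qquad u_\gamma=1-\xi\,p_\gamma , \tag{3}
$$
$$
\Theta_+=(\Gamma+u_\gamma e,\ p_\gamma e),\qquad \Theta_-=(\Gamma-u_{-\gamma}e,\ p_{-\gamma}e).
$$
For $\gamma=0$ we have
$$
u_0=\frac{\cosh2y-1}{\cosh2y+2},\qquad p_0=\frac{3\coth y}{\cosh2y+2},
$$
and $\Theta_\pm$ are He's solutions, in the form recorded in [LT, §2].

**Theorem 1.** *For every $t>0$, the pairs $\Theta_\pm$ are Nahm pole solutions of (1) with $k=\pm n_G/2$. Let $(A,\Phi)$ be any Nahm pole solution on $(0,\infty)\times S^3$ with*
$$
\liminf_{y\to\infty}\,y^{-1}\|\Phi(y)\|=0. \tag{4}
$$
*Then $k$ exists, $k\in n_G/2+\mathbb Z$, and*
$$
|k|\le n_G/2 .
$$
*If $k=\pm n_G/2$, then $(A,\Phi)$ is gauge equivalent to $\Theta_\pm$.*

*In particular, for $G=SU(2)$ there are exactly two such solutions up to gauge equivalence.*

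Condition (4) holds whenever the solution converges to a flat connection. So for $\lambda=-1$, the moduli space studied in [LT] consists exactly of He's two solutions. In higher rank we do not classify the solutions with $|k|<n_G/2$.

The coordinate $y=\big|\log|x|\big|$ identifies both the punctured unit ball in $\mathbb R^4$ and its exterior conformally with the half-cylinder. On each side, orient $S^3$ so that the identification preserves orientation. This defines the Nahm pole condition and $k$ on each side.

**Theorem 2.** *Let $G=SU(2)$ and $t>0$. Up to gauge equivalence:*

1. *For every smooth metric $h(|x|^2)|dx|^2$ on the closed unit ball, there are exactly two smooth solutions on the open ball with a Nahm pole at the boundary.*
2. *On the Euclidean region $|x|>1$ there are exactly two smooth solutions with a Nahm pole at the boundary and $|\Phi|\to0$ at infinity.*

*In both cases the solutions are $\Theta_\pm$. Hence on Euclidean $\mathbb R^4\setminus S^3$ there are exactly four solutions with a Nahm pole on both sides and $|\Phi|\to0$ at infinity. Their total instanton numbers are $-1,0,0,1$.*

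For $\lambda=-1$ these four solutions are built from He's explicit formulas (see §7). So Theorem 2 turns the existence statements [He, Theorems 1.1 and 1.2] into a classification.

**Method.** The strategy of seeking a sum of squares that vanishes on a model solution comes from [MW], and comparison with He's solution is used in [LT]. The new ingredient is Proposition 9. It gives a combination of four integrals over $S^3$, with $y$-dependent weights, whose derivative is a positive definite quadratic form in quantities that vanish on $\Theta_+$. The total variation of this combination is $8\pi^2c\,(n_G/2-k)$.

## 2. The flow equations

To prove both theorems together, we allow the metric $\rho(y)^2(dy^2+g_{S^3})$, where $\rho$ is smooth and positive on $[0,\infty)$. All norms still refer to the product metric.

By (2), $A_y$ is integrable at $y=0$. The gauge transformation that removes $A_y$ and equals $1$ at $y=0$ is $1+O(y^\varepsilon)$ in every $C^n(S^3)$, so it preserves (2). We therefore assume $A_y=0$.

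Write $\Phi=\phi+f\,dy$ and set, on each slice,
$$
B=*F_A,\qquad K=*d_A\phi,\qquad C=*(\phi\wedge\phi),\qquad \operatorname{div}\phi=\textstyle\sum_a\nabla_a\phi_a .
$$
In four dimensions,
$$
F_A-\Phi\wedge\Phi=dy\wedge(A'-[f,\phi])+*(B-C),\qquad d_A\Phi=dy\wedge(\phi'-d_Af)+*K .
$$
The four-dimensional Hodge star exchanges $dy\wedge\alpha$ and $*\alpha$. Hence (1) is equivalent to
$$
\begin{aligned}
A'&=cK+s(B-C)+[f,\phi],\\
\phi'&=c(B-C)-sK+d_Af,\\
\rho^{-2}(\rho^2f)'&=-\operatorname{div}\phi .
\end{aligned} \tag{5}
$$
When $f=0$, this becomes the following system, which does not involve $\rho$:
$$
A'=cK+s(B-C),\qquad \phi'=c(B-C)-sK,\qquad \operatorname{div}\phi=0. \tag{6}
$$

Put $r(y)=\int_0^y\rho^2$. Our hypothesis at infinity will be
$$
\liminf_{y\to\infty}\frac{\rho^2\|f\|}{r}=0,\qquad \liminf_{y\to\infty}\exp(-y)\|\phi\|=0. \tag{7}
$$
For $\rho=1$ it follows from (4). So Theorem 1 is a special case of the next statement.

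**Theorem 3.** *The conclusions of Theorem 1 hold for the metric $\rho^2(dy^2+g_{S^3})$, with (7) in place of (4).*

**Reflection symmetry.** Reverse the orientation of $S^3$ and replace $(\Phi,e,\gamma)$ by $(-\Phi,-e,-\gamma)$. Then $(B,K,C,s)$ becomes $(-B,K,-C,-s)$. So (2), (5) and (7) are preserved, and so is $\Gamma$. This operation changes the sign of $k$ and exchanges $\Theta_+$ and $\Theta_-$.

**Integral identities.** Define
$$
N=\|\phi\|^2,\qquad P=(\phi,B),\qquad H=(\phi,K),\qquad T=(\phi,C).
$$
Their first variations are
$$
\begin{aligned}
\delta N&=2(\phi,\delta\phi),&\delta P&=(B,\delta\phi)+(K,\delta A),\\
\delta H&=2(K,\delta\phi)+2(C,\delta A),&\delta T&=3(C,\delta\phi).
\end{aligned} \tag{8}
$$
Along (6) we obtain
$$
\begin{aligned}
N'&=2c(P-T)-2sH,\\
P'&=c\big(\|B\|^2-(B,C)+\|K\|^2\big)-s(K,C),\\
H'&=2c(B,K)-2s\|K\|^2+2s\big((B,C)-\|C\|^2\big),\\
T'&=3c\big((B,C)-\|C\|^2\big)-3s(K,C).
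\end{aligned} \tag{9}
$$

Let $S_{ab}=\frac12(\nabla_a\phi_b+\nabla_b\phi_a)$. Pointwise, $\sum\langle\nabla_a\phi_b,\nabla_b\phi_a\rangle=|S|^2-\frac12|K|^2$. Integrate the left side by parts, using $\operatorname{div}\phi=0$ and $\mathrm{Ric}=2$. This gives the Weitzenböck identity
$$
\|S\|^2-\tfrac12\|K\|^2+2N+2(B,C)=0. \tag{10}
$$

Finally, let
$$
\mathcal I=c\,(\mathrm{CS}-\tfrac12H)-s\,(P-\tfrac13T).
$$
By (8),
$$
\delta\mathcal I=\big(c(B-C)-sK,\ \delta A\big)-\big(cK+s(B-C),\ \delta\phi\big). \tag{11}
$$
So $\mathcal I$ is constant along (6). This is the familiar conserved part of the complex Chern–Simons functional, and it corresponds to He's first integral.

## 3. The explicit solutions and the weights

Call a pair $(\Gamma+u(y)e,\ p(y)e)$ *homogeneous*. For such a pair $\nabla_a\phi_b=up[e_a,e_b]$. Hence $S=0$, $\operatorname{div}\phi=0$, and
$$
B=(u^2-1)e,\qquad K=2up\,e,\qquad C=p^2e,\qquad \mathrm{CS}=(\tfrac13u^3-u)\|e\|^2 .
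$$
Thus (6) reduces to
$$
u'=2c\,up+s(u^2-1-p^2),\qquad p'=c(u^2-1-p^2)-2s\,up. \tag{12}
$$

**Lemma 4.** *The pairs $\Theta_\pm$ solve (6), satisfy (2) and (7), and have $k=\pm n_G/2$.*

*Proof.* By reflection it suffices to treat $\Theta_+$. For $p\ne0$, the substitution $u=1-\xi p$ turns (12) into
$$
\xi'=pD-2R,\qquad p'=-2(c\xi+s)p-Rp^2. \tag{13}
$$
We have
$$
cR=1-(c\xi+s)^2,\qquad R_\xi=-2(c\xi+s),\qquad D_\xi=3R.
$$
So the function $\xi$ in (3) satisfies $\xi'=R>0$. It increases from $\xi(0)=-\tan\gamma$ to $\xi(\infty)=1/t$.

The triple-angle formulas give $D(-\tan\gamma)=0$ and $R(-\tan\gamma)=1/\cos\gamma$. Hence $D>0$ for $0<y\le\infty$. For $p=3R/D$ we get $pD-2R=R$ and $p'=R_\xi p-Rp^2$. This is (13).

The functions $u$ and $p$ are meromorphic at $y=0$, where $D=3y/\cos^2\gamma+O(y^2)$. Therefore $p=\cos\gamma/y+O(1)$ and $u=\sin\gamma/y+O(1)$, which gives (2).

As $y\to\infty$ we have $(u,p)\to(1,0)$. So (7) holds, and $\mathrm{CS}\to-\frac23\|e\|^2=-4\pi^2n_G$. ∎

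From now on $u=u_\gamma$ and $p=p_\gamma$. Define
$$
\beta=\frac{1-u^2}{p},\qquad \ell=-\frac{p'}{2p^2}-\frac up,\qquad w=\frac{1-u^2-u'}{p^2},\qquad \nu=\beta+wp-2\ell u. \tag{14}
$$
From (12), $tc=1+s$ and $t(1-s)=c$ we get
$$
1+w=2t\ell=:m. \tag{15}
$$
For $\gamma=0$, for example, $w=\xi^2(3-\xi)/(3+3\xi)$ with $\xi=\tanh y$.

For three $\mathfrak g$-valued 1-forms $X,Z,U$ on $S^3$, put
$$
\begin{aligned}
Q_y(X,Z,U)={}&c\|X\|^2+2c\ell(X,Z)-2cw(X,U)+(c-2s\ell-\tfrac12\ell)\|Z\|^2\\
&+s(3w-1)(Z,U)+(3cw-2s\ell)\|U\|^2 .
\end{aligned}
$$

**Lemma 5.** *For every $y>0$ we have $\ell>0$, and $Q_y$ is positive definite. The functions $\ell$ and $w$ are bounded on $(0,\infty)$, and $\nu=O(1+1/y)$.*

*Proof.* Let $\tau=c\xi+s$. Then $1+\tau=c(\xi+t)$, so $R=(1-\tau)(\xi+t)$. By (13),
$$
\ell=\xi+\frac R2-\frac{1-\tau}{p}=\xi+\frac R2-\frac{D}{3(\xi+t)}.
$$
Differentiating,
$$
\frac{d\ell}{d\xi}=1-\tau-\frac R{\xi+t}+\frac{D}{3(\xi+t)^2}=\frac{D}{3(\xi+t)^2}>0 .
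$$
So $m$ is strictly increasing in $y$.

At $\xi=1/t$ we have $R=0$ and $D=1+t^{-2}$. Hence $\ell(\infty)=2/(3t)$ and $m(\infty)=4/3$.

Put $\sigma=\sin\gamma\in(-\frac12,\frac12)$. The poles of $u$ and $p$ give $w(0)=(\sigma-\sigma^2)/(1-\sigma^2)=\sigma/(1+\sigma)$. Therefore
$$
0<m_0:=\frac{1+2\sigma}{1+\sigma}<m(y)<\frac43\qquad(0<y<\infty).
$$
Together with $\beta=\xi(1+u)$, this proves the claims about $\ell$, $w$ and $\nu$.

Now complete the square, using (15), $s/c=\frac12(t-t^{-1})$ and $1/c=\frac12(t+t^{-1})$:
$$
c^{-1}Q_y=\|X+\ell Z-wU\|^2+q_1\|Z\|^2+q_2(Z,U)+q_3\|U\|^2,
$$
where
$$
q_1=1-\frac{5m}8+\frac{m(3-2m)}{8t^2},\qquad q_2=\frac{t(3m-4)}2+\frac{2m^2-5m+4}{2t},\qquad q_3=-m^2+\frac{9m}2-4+\frac m{2t^2}.
$$
Clearly $q_1>0$ for $0<m<4/3$. Multiplying out gives
$$
4q_1q_3-q_2^2=\tfrac14(1+t^{-2})^2\big[m^2(3-2m)-t^2(4-3m)^2\big].
$$
It remains to show that $g(m):=m^2(3-2m)/(4-3m)^2$ exceeds $t^2$.

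On $(0,4/3)$ we have $4-3m<3(3-2m)$, so
$$
\frac{d}{dm}\log g=\frac2m-\frac2{3-2m}+\frac6{4-3m}>0.
$$
Since $s=3\sigma-4\sigma^3$,
$$
g(m_0)=\frac{(1-\sigma)(1+2\sigma)^2}{(1+\sigma)(1-2\sigma)^2}=\frac{1+s}{1-s}=t^2 .
$$
Thus $g(m)>t^2$ for $m_0<m<4/3$. ∎

## 4. Behaviour at the two ends

In this section $(A,\Phi)$ satisfies (2), (5) and (7).

**Lemma 6.** *As $y\to0$, the fields $A-\Gamma-\sin\gamma\,e/y$, $\ \phi-\cos\gamma\,e/y$ and $f$ are $O(y^{3/4})$ in every $C^n(S^3)$.*

*Proof.* We use the indicial calculation of [MW, §2.3], rotated by the angle $\gamma$.

Let $\mathcal A=A+i\phi$ and $z=\sin\gamma+i\cos\gamma$. Then $z^3=-(s+ic)$ and $*F_{\mathcal A}=B-C+iK$. The first two equations of (5) read
$$
\mathcal A'=-z^3\,\overline{*F_{\mathcal A}}+i\,d_{\mathcal A}f .
$$
Write $\mathcal A=\Gamma+z(e/y+\eta_1+i\eta_2)$ with $\eta_1,\eta_2$ real, and put $v=(\eta_1,\eta_2,f)$. Define
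$$
L\eta=*(e\wedge\eta+\eta\wedge e),\qquad Ef=[e,f],\qquad E^*\eta=-\textstyle\sum_a[e_a,\eta_a].
$$
The terms of order $y^{-2}$ cancel, and (5) becomes
$$
v'=y^{-1}\mathcal Lv+\mathcal R,\qquad \mathcal L(\eta_1,\eta_2,f)=(-L\eta_1,\ L\eta_2+Ef,\ E^*\eta_2).
$$
The remainder $\mathcal R$ is a sum of a fixed term, terms linear in $v$ and $\nabla^\Gamma v$, and terms quadratic in $v$. Its coefficients are smooth up to $y=0$.

Under a principal triple, $\mathfrak g$ is a sum of representations $V_j$ of integer spin $j\ge1$ [Ko]. On
$$
V_j\otimes\mathbb R^3=V_{j-1}\oplus V_j\oplus V_{j+1},
$$
the operator $L$ has eigenvalues $j+1$, $1$ and $-j$ respectively [MW, §2.3]. The operator $E$ maps $V_j$ onto the middle summand, and $E^*E=j(j+1)$. So the block of $\mathcal L$ that couples this summand to $f$ has characteristic equation $\mu(\mu-1)=j(j+1)$, with roots $j+1$ and $-j$.

Thus $\mathcal L$ is a symmetric, $y$-independent bundle endomorphism whose eigenvalues are nonzero integers.

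Suppose that $v=O(y^\alpha)$ in every $C^n$, with $-1<\alpha<\frac34$. Then $\mathcal R=O(y^{\alpha_1-1})$ in every $C^n$, where
$$
\alpha_1=\min(\tfrac34,\ \alpha+1,\ 2\alpha+1)>\alpha .
$$
On the $\mu$-eigenspace we have $(y^{-\mu}v_\mu)'=y^{-\mu}\mathcal R_\mu$. If $\mu\ge1$, integrate from $y=1$. If $\mu\le-1$, integrate from $y=0$, where $y^{-\mu}v_\mu\to0$. In both cases $v_\mu=O(y^{\alpha_1})$.

Starting from (2), finitely many such steps reach the exponent $\frac34$. ∎

The next lemma is a version of the maximum principle argument of Taubes and He; compare [T, Lemma 2.2].

**Lemma 7.** *We have $f\equiv0$.*

*Proof.* The Bianchi identity for $\mathcal A$ says
$$
\operatorname{div}(B-C)=\textstyle\sum_a[\phi_a,K_a],\qquad \operatorname{div}K=-\sum_a[\phi_a,B_a-C_a].
$$
Substitute the first two equations of (5) into $(\operatorname{div}\phi)'=\operatorname{div}\phi'+\sum_a[A_a',\phi_a]$. The terms containing $c$ and $s$ cancel, leaving
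$$
(\operatorname{div}\phi)'=-\Delta_{A,\phi}f,\qquad \Delta_{A,\phi}:=\nabla_A^*\nabla_A-\textstyle\sum_a\operatorname{ad}(\phi_a)^2\ge0. \tag{16}
$$
Put $\hat f=\rho^2f$. The third equation of (5) is $\partial_r\hat f=-\operatorname{div}\phi$. Hence $\partial_r^2\hat f=\rho^{-4}\Delta_{A,\phi}\hat f$, and $(\hat f,\partial_r^2\hat f)\ge0$.

By Cauchy–Schwarz, $(\|\hat f\|^2+\delta)^{1/2}$ is convex in $r$ for every $\delta>0$. So $\|\hat f\|$ is convex in $r$. It tends to $0$ at $r=0$ by Lemma 6, so $\|\hat f\|/r$ is nondecreasing. By (7) it vanishes identically. ∎

So the solution satisfies (6).

**Lemma 8.** *The function $N+\|B\|^2+\|K\|^2+\|C\|^2$ is integrable on $[1,\infty)$. The limit $k$ exists, $k\in n_G/2+\mathbb Z$, and $\mathcal I=-8\pi^2c\,k$.*

*Proof.* From (9) and then (10), as in [T, (2.10)],
$$
\begin{aligned}
\tfrac12N''&=\|\phi'\|^2+\|K\|^2+2\|C\|^2-2(B,C)\\
&=\|\phi'\|^2+\|S\|^2+\tfrac12\|K\|^2+2\|C\|^2+2N .
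\end{aligned}
$$
In particular $(N'+2N)'\ge2(N'+2N)$. If $N'$ were positive somewhere, $N$ would eventually exceed a positive multiple of $\exp(2y)$, contradicting (7).

So $N'\le0$, and $\int_1^\infty N''\le-N'(1)$. Hence $\phi$, $\phi'$, $K$ and $C$ are square integrable on $[1,\infty)\times S^3$. So are $B=C+c^{-1}(\phi'+sK)$ and $A'$.

It follows that $\mathrm{CS}'=(B,A')$ is integrable on $[1,\infty)$, so $k$ exists. We can also choose $y_n\to\infty$ with
$$
\big(N+\|B\|^2+\|K\|^2+\|C\|^2\big)(y_n)\to0. \tag{17}
$$
Along this sequence $P,H,T\to0$. Since $\mathcal I$ is constant, $\mathcal I=-8\pi^2ck$.

We now use Uhlenbeck's theorem [U]: on a closed three-manifold, a sequence of connections with $L^2$-bounded curvature has a subsequence that converges weakly in $W^{1,2}$ after gauge transformations. By (17), such a limit of the $A(y_n)$ is flat. Since $S^3$ is simply connected, the limit is gauge equivalent to the flat connection $\Gamma+e$.

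The functional $\mathrm{CS}$ is continuous under weak $W^{1,2}$ convergence, and gauge transformations change it by elements of $8\pi^2\mathbb Z$. As $\mathrm{CS}(\Gamma+e)=-4\pi^2n_G$, we get $k\in n_G/2+\mathbb Z$. ∎

## 5. The monotonicity formula

For $y>0$ and any pair $(A,\phi)$ on $S^3$, put
$$
X=B+\beta\phi,\qquad Z=K-2u\phi,\qquad U=C-p\phi .
$$
These three fields vanish at $\Theta_+(y)$. Define
$$
\mathcal E_y(A,\phi)=(\phi,\ X+\ell Z-wU)=P+\ell H-wT+\nu N
$$
and
$$
\mathcal J_y=\mathcal E_y+\mathcal I+4\pi^2c\,n_G .
$$
The weights (14) were chosen so that
$$
\mathcal J_y\ \text{and its first variation vanish at }\Theta_+(y). \tag{18}
$$
Indeed, on $\Theta_+$ we have $\mathcal E_y=0$ and $\mathcal I=-4\pi^2cn_G$. By (8) and (14), the gradient of $\mathcal E_y$ at $\Theta_+(y)$ has components
$$
\begin{aligned}
\operatorname{grad}_A\mathcal E_y&=K+2\ell C=(2up+2\ell p^2)e=-p'e,\\
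\operatorname{grad}_\phi\mathcal E_y&=B+2\ell K-3wC+2\nu\phi=(\beta p-wp^2)e=u'e .
\end{aligned}
$$
By (11), the gradient of $\mathcal I$ there is $(p'e,-u'e)$. This proves (18).

**Proposition 9.** *Along every solution of (6), on any subinterval of $(0,\infty)$,*
$$
\frac d{dy}\mathcal E_y(A,\phi)=Q_y(X,Z,U)+\ell\|S\|^2 .
$$

*Proof.* Compute $P'+\ell H'-wT'$ from (9), and add $\ell$ times the left side of (10). By (15), the coefficient of $(B,C)$ is
$$
-c-3cw+2(1+s)\ell=-2cw .
$$
The other quadratic coefficients are directly those of $Q_y$. So
$$
P'+\ell H'-wT'=Q_y(B,K,C)+\ell\|S\|^2+2\ell N .
$$
Adding $\nu N'$ and the derivatives of the weights gives
$$
\frac d{dy}\mathcal E_y=Q_y(B,K,C)+\ell\|S\|^2+2c\nu P+(\ell'-2s\nu)H-(w'+2c\nu)T+(\nu'+2\ell)N .
$$

The difference $Q_y(X,Z,U)-Q_y(B,K,C)$ is also a linear combination of $P,H,T,N$. Its coefficient of $P$ is $2c(\beta-2\ell u+wp)=2c\nu$. Therefore
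$$
\frac d{dy}\mathcal E_y-Q_y(X,Z,U)-\ell\|S\|^2=a_1(y)H+a_2(y)T+a_3(y)N, \tag{19}
$$
where the functions $a_i$ do not depend on the solution.

To find the $a_i$, we test (19) on homogeneous solutions $(\Gamma+\tilde ue,\ \tilde pe)$. Since (12) is an ODE, the value $(\tilde u,\tilde p)$ at a given $y$ can be prescribed freely. Let $\zeta=(\tilde u-u,\ \tilde p-p)$.

On homogeneous pairs, $\mathcal J_y$ is a polynomial in $\zeta$ with coefficients smooth in $y$. By (18) it has no constant or linear term. Both $(u,p)$ and $(\tilde u,\tilde p)$ solve (12), so $\zeta'=O(|\zeta|)$. As $\mathcal I$ is conserved,
$$
\frac d{dy}\mathcal E_y=\frac d{dy}\mathcal J_y=O(|\zeta|^2).
$$
Also $S=0$ and $X,Z,U=O(|\zeta|)$. So the left side of (19) is $O(|\zeta|^2)$.

The right side of (19) equals $\tilde p^{\,2}\|e\|^2(2a_1\tilde u+a_2\tilde p+a_3)$, and $p>0$. Thus the affine function $2a_1\tilde u+a_2\tilde p+a_3$ vanishes to second order at $(u,p)$. Hence $a_1=a_2=a_3=0$. ∎

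## 6. Proof of Theorems 1 and 3

Existence is Lemma 4. Let $(A,\Phi)$ be any solution satisfying (2) and (7). By Lemma 7 it solves (6). By Lemma 8, $k$ exists and lies in $n_G/2+\mathbb Z$. By Proposition 9 and Lemma 5, the function $\mathcal E(y):=\mathcal E_y(A(y),\phi(y))$ is nondecreasing.

**The limit at infinity.** The weights are bounded on $[1,\infty)$. So $\mathcal E(y_n)\to0$ by (17), and by monotonicity $\mathcal E(\infty)=0$.

**The limit at zero.** Let $\zeta(y)=(A(y),\phi(y))-\Theta_+(y)$, where $\Theta_+$ is built from the same residue $e$. Lemma 6, applied to both solutions, gives $\|\zeta\|_{C^1}=O(y^{3/4})$.

The functional $\mathcal J_y(\Theta_+(y)+\zeta)$ is a cubic polynomial in $\zeta$, and by (18) it has no constant or linear term. The weights $\ell,w$ are bounded, and $u,p,\nu=O(1/y)$. Therefore
$$
|\mathcal J_y|\le\mathrm{const}\int_{S^3}\big(y^{-1}|\zeta|^2+|\zeta|\,|\nabla^\Gamma\zeta|+|\zeta|^3\big)=O(y^{1/2}).
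$$
By Lemma 8 it follows that
$$
\mathcal E(0^+)=-\mathcal I-4\pi^2cn_G=8\pi^2c\,(k-n_G/2).
$$

**The bound.** Integrating Proposition 9 gives
$$
\boxed{\ \int_0^\infty\Big(Q_y(X,Z,U)+\ell\|S\|^2\Big)\,dy=8\pi^2c\Big(\frac{n_G}2-k\Big).\ }
$$
The left side is nonnegative and $c>0$. Hence $k\le n_G/2$.

**Equality.** If $k=n_G/2$, then $X=Z=U=0$ everywhere by Lemma 5. That is, $B=-\beta\phi$, $K=2u\phi$ and $C=p\phi$. Substituting in (6) and comparing with (12) gives
$$
\phi'=\frac{p'}p\,\phi,\qquad A'=\frac{u'}p\,\phi .
$$
So $\phi/p$ is independent of $y$, and it equals $e$ by (2). Then $A-\Gamma-ue$ is independent of $y$, and it vanishes by Lemma 6. Hence $(A,\Phi)=\Theta_+$.

The reflection symmetry gives $k\ge-n_G/2$, with equality only for $\Theta_-$. All residues are gauge equivalent, so each of $\Theta_\pm$ defines a single gauge class. The two classes are distinguished by $k$.

For $SU(2)$ we have $n_G=1$. The conditions $k\in\frac12+\mathbb Z$ and $|k|\le\frac12$ then force $k=\pm\frac12$. ∎

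## 7. Proof of Theorem 2

**Existence.** The pairs $\Theta_\pm$ have $f=0$, so they solve (5) for every $\rho$. By (3), the functions $p_{\pm\gamma}$ and $1-u_{\pm\gamma}$ are rational in $\exp(-2y)$ and vanish where $\exp(-2y)=0$. This gives the decay on the exterior.

On the ball, identify $\mathbb R^4=\mathbb H$ and $\mathfrak{su}(2)=\operatorname{Im}\mathbb H$. Depending on the orientation, we may take $e$ to be
$$
\frac{\operatorname{Im}(\bar x\,dx)}{2|x|^2}\qquad\text{or}\qquad \frac{\operatorname{Im}(x\,d\bar x)}{2|x|^2},
$$
with $\Gamma=d+e$. Then $\Theta_-=(d+(1-u_{-\gamma})e,\ p_{-\gamma}e)$. This is smooth at the origin, because $\exp(-2y)=|x|^2$ and $|x|^2e$ is smooth. By reflection, $\Theta_+$ is also smooth at the origin in a suitable gauge.

**Uniqueness on the ball.** Here $\rho=|x|\sqrt{h(|x|^2)}=O(\exp(-y))$, and $r$ has a finite positive limit. Since $\Phi$ is smooth at the origin, its norm in the product metric is $O(\exp(-y))$. So (7) holds.

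Theorem 3 now gives a gauge equivalence $g$ with $\Theta_+$ or $\Theta_-$ on the punctured ball. It satisfies an equation $dg=gA_1-A_2g$ with $A_1,A_2$ smooth across the origin. So $g$ is Lipschitz near the origin, extends over it, and is smooth by the same equation.

**Uniqueness on the exterior.** The derivation of (5) and (16) is local and applies to any product metric. Apply it on flat space, with $\rho=1$ and with each Cartesian coordinate in the role of $y$. This gives
$$
\textstyle\sum_i\nabla_i\nabla_i\Phi_j=-\sum_i[\Phi_i,[\Phi_i,\Phi_j]]\qquad(j=1,\dots,4).
$$
Hence the Euclidean norm $|\Phi|$ is subharmonic. It tends to $0$ at infinity, so comparison with the harmonic function $|x|^{-2}$ gives $|\Phi|=O(|x|^{-2})$.

In the product metric this reads $|\Phi|=O(\exp(-y))$. Here $\rho=\exp y$ and $\rho^2/r\to2$. So (7) holds, and Theorem 3 applies.

The two sides of the sphere are independent, and each contributes $\pm\frac12$ to the instanton number. This gives the four solutions. ∎

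**Comparison with He's formulas.** Let $\lambda=-1$ and $\omega=\operatorname{Im}(\bar x\,dx)/(2|x|^2)$. Take $\Gamma=d+\omega$, with $e=\omega$ outside the sphere and $e=-\omega$ inside. All four solutions then have
$$
\Phi=\frac{3(|x|^2+1)\operatorname{Im}(\bar x\,dx)}{(|x|^4+4|x|^2+1)(|x|^2-1)}.
$$
On each side, the connection form is one of
$$
(1-u_0)\omega=\frac{3\operatorname{Im}(\bar x\,dx)}{|x|^4+4|x|^2+1},\qquad (1+u_0)\omega=\frac{(|x|^4+|x|^2+1)\operatorname{Im}(\bar x\,dx)}{|x|^2(|x|^4+4|x|^2+1)} .
$$
The first choice on both sides is the solution of [He, Theorem 1.1], with its scale parameter equal to $1$. The two mixed choices are glued solutions of instanton number $\pm1$, as in [He, Theorem 1.2]. Other round spheres reduce to the unit sphere by translation and scaling.
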